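\documentclass[a4paper,11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Coin}{Coin}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\MC}{MC}
\DeclareMathOperator{\im}{Im}
\newcommand{\MT}{\MC_{\pitchfork}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\HB}{\overline{\mathbb{H}}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\orb}{\backslash}

\title{A Wecken theorem for pairs of surface coverings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
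We prove a Wecken theorem in dimension two. Any two covering maps $f,g:X\to Y$ of the same degree between closed oriented surfaces of genus at least $2$ can be deformed so that each coincidence class of index $m$ consists of exactly $|m|$ transverse points. In particular, they can be made coincidence free if and only if $N(f,g)=0$. This extends the transverse form of Nielsen's conjecture from orientation-preserving homeomorphisms to unramified correspondences of any degree. We derive a formula for the minimal number and an application to $(n,1)$-valued pairs. We also show that the theorem fails without multiplicities, and that it fails for coverings of opposite degree.
\end{abstract}

\maketitle

\section{Introduction}

Let $f,g:X\to Y$ be maps between closed oriented manifolds of the same dimension. The basic problem of Nielsen coincidence theory is to determine
\[
\MC[f,g]=\min\{\#\Coin(f',g')\mid f'\simeq f,\ g'\simeq g\},
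\]
where $\Coin(f,g)=\{x\in X\mid f(x)=g(x)\}$. The coincidence set splits into classes, each carrying an integer index. The number $N(f,g)$ of classes of non-zero index is a lower bound for $\MC[f,g]$, and a \emph{Wecken theorem} asserts that a bound of this kind is attained.

Schirmer \cite{schirmer} proved that $N(f,g)=\MC[f,g]$ for triangulable manifolds of dimension at least $3$. Dekimpe and De Weerdt \cite{DDW} recently extended this to pairs in which $f$ is $n$-valued, and Graff, Staecker and \.Zeromski \cite{GSZ} obtained a sharp bound for multivalued maps of the circle. This paper is about dimension two, which these results leave out. We first recall what is known there.

\subsection{The Wecken problem on surfaces}

Jiang \cite{jiang} showed that every compact surface of negative Euler characteristic has a self-map with Nielsen number zero that cannot be deformed to be fixed point free. A Wecken theorem on such surfaces therefore needs a hypothesis on the maps.

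The main positive result is Nielsen's conjecture, proved by Ivanov \cite{ivanov} and by Jiang and Guo \cite{JG}: a homeomorphism $g$ of a closed surface is isotopic to one with exactly $N(g)$ fixed points. Cotton-Clay \cite{CC} determined the corresponding minimum for area-preserving maps. These results start from Thurston's normal form for the mapping class of $g$.

\subsection{Counting with multiplicities}

A coincidence point $x$ of two smooth maps is \emph{transverse} if $df_x-dg_x$ is invertible. Let $\MT[f,g]$ be the least number of coincidences of a smooth pair homotopic to $(f,g)$ all of whose coincidences are transverse. Such points have index $\pm1$, so
\begin{equation}\label{eq:lower}
\MT[f,g]\ \geq\ N_w(f,g):=\sum_C|\ind(f,g,C)|,
\end{equation}
where $C$ runs over the coincidence classes.

When $g$ is constant, equality in \eqref{eq:lower} is the theorem of Hopf and Kneser \cite{hopf,kneser} that $f$ can be deformed to have $|\deg f|$ preimages over a regular value. It holds on surfaces too, although $\MC[f,g]$ can then exceed $N(f,g)$ (see \cite{BGZ}). For general pairs of surface maps, Jiang's examples show that \eqref{eq:lower} can be strict.

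\subsection{Pairs of coverings}

From now on, $X$ and $Y$ are closed connected oriented surfaces of genus at least $2$. We consider pairs of covering maps $f,g:X\to Y$, also called unramified correspondences of $Y$. Up to homotopy, these are all the pairs of maps that are injective on fundamental groups. Both degrees are equal to $\pm\chi(X)/\chi(Y)$. Our main result is:

\begin{thm}\label{thm:main}
Let $f,g:X\to Y$ be covering maps with $\deg f=\deg g$. Then $(f,g)$ is homotopic to a smooth pair for which every coincidence class $C$ consists of exactly $|\ind(f,g,C)|$ points, all of them transverse. In other words,
\[
\MT[f,g]=N_w(f,g).
\]
In particular, $(f,g)$ is homotopic to a coincidence free pair if and only if $N(f,g)=0$.
\end{thm}

In degree one this follows from Nielsen's conjecture. In higher degree we know of no earlier proof, even of the last assertion. The method used for homeomorphisms is not available there, because a correspondence has no Thurston normal form. Our proof does not use the classification of mapping classes, even in degree one.

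For homeomorphisms one can also merge each class to a single point, and one can allow the orientation to be reversed. Neither improvement is possible for coverings:

\begin{thm}\label{thm:sharp}
Let $Y$ be any closed oriented surface of genus at least $2$.
\begin{itemize}
\item[\rm(i)] For every $m$ there are a surface $X$ and coverings $f,g:X\to Y$ with $\deg f=\deg g$ and $\MC[f,g]\geq N(f,g)+m$.
\item[\rm(ii)] There are a surface $X$ and coverings $f,g:X\to Y$ with $\deg f=-\deg g$ such that every pair homotopic to $(f,g)$ has a non-empty coincidence class of index zero. Hence $\MC[f,g]>N(f,g)$ and $\MT[f,g]>N_w(f,g)$.
\end{itemize}
\end{thm}

To cancel two coincidence points, one joins them by an arc $c$ and slides $gc$ to $fc$ across a disc. In dimension two this usually creates new coincidences. The idea of our proof is to fix a lamination of $Y$ without closed leaves, and to use only arcs along which $f$ and $g$ take their values in a common leaf or a common complementary polygon. Sliding inside these sets creates no coincidences. A Poincar\'e--Hopf computation then shows that such arcs suffice for all cancellations.

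\subsection{Overview of the paper}

In section \ref{sec:def} we describe the coincidence classes by lifts and compute indices from the behaviour of a lift at infinity. Theorem \ref{thm:main} is proved in section \ref{sec:wecken}. Section \ref{sec:cons} contains a formula for the minimal number and the application to $(n,1)$-valued pairs. The examples of Theorem \ref{thm:sharp} are constructed in section \ref{sec:ex}.

\section{Definitions}\label{sec:def}

Let $f,g:X\to Y$ be coverings. We may assume that $f$ is smooth and, reversing the orientation of $X$ if necessary, that $\deg f>0$. Choose a hyperbolic metric on $Y$ and pull it back by $f$. Then $Y=\Delta\orb\HH$ and $X=\Pi\orb\HH$, where $\HH$ is the hyperbolic plane and $\Pi$ has finite index in $\Delta$, and the identity of $\HH$ is a lift of $f$. We write $p:\HH\to X$ for the projection, $d$ for the hyperbolic distance and $\HB=\HH\cup\partial\HH$ for the closed disc.

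A \emph{commensuration} is a homeomorphism of $\HH$ that conjugates a finite index subgroup of $\Delta$ onto a finite index subgroup of $\Delta$. Commensurations form a group. Each is a quasi-isometry, and so extends to a homeomorphism of $\HB$. A lift $\tilde g$ of $g$ is a commensuration, with $\tilde g\gamma=\psi(\gamma)\tilde g$ for a morphism $\psi:\Pi\to\Delta$. Conversely, every commensuration arises in this way from a pair of coverings of $Y$.

\subsection{Coincidence classes}

For $\alpha\in\Delta$, put
\[
k_\alpha=\alpha\tilde g,\qquad Z_\alpha=\{x\in\HH\mid k_\alpha x=x\},\qquad
\Gamma_\alpha=\{\gamma\in\Pi\mid \alpha\psi(\gamma)\alpha^{-1}=\gamma\}.
\]
The sets $Z_\alpha$ are pairwise disjoint, and $\gamma Z_\alpha=Z_{\gamma\alpha\psi(\gamma)^{-1}}$ for $\gamma\in\Pi$. The coincidence classes are the sets $p(Z_\alpha)$, one for each class $[\alpha]$ of the relation $\alpha\sim\gamma\alpha\psi(\gamma)^{-1}$. They are compact, and only finitely many are non-empty (see e.g.\ \cite[Section 2]{DDW}).

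The map $k_\alpha$ commutes with $\Gamma_\alpha$, so it induces a homeomorphism of $S_\alpha=\Gamma_\alpha\orb\HH$. The covering $S_\alpha\to X$ maps $\Gamma_\alpha\orb Z_\alpha$ bijectively onto $p(Z_\alpha)$. Under this bijection, the coincidence index of $(f,g)$ becomes the fixed point index of that homeomorphism.

\subsection{Fixed points at infinity}

Fix $\alpha$ and write $k,Z,\Gamma,S$ for $k_\alpha,Z_\alpha,\Gamma_\alpha,S_\alpha$. Let $\Lambda\subseteq\partial\HH$ be the limit set of $\Gamma$; it is empty only if $\Gamma=1$. Since $k$ commutes with $\Gamma$, it fixes $\Lambda$ pointwise. We call a $\Gamma$-invariant subset of $\HH$ \emph{cocompact} if its image in $S$ is compact. Such a set accumulates at infinity only on $\Lambda$.

For lifts of homeomorphisms, the facts in this subsection go back to Nielsen \cite{nielsen}.

\begin{lem}\label{lem:proper}
For every $r\geq0$, the set $\{x\in\HH\mid d(x,kx)\leq r\}$ is cocompact.
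\end{lem}

\begin{proof}
Write $\theta(\gamma)=\alpha\psi(\gamma)\alpha^{-1}$, and let $D$ be a compact set with $\Pi D=\HH$. For $x\in D$ and $\gamma\in\Pi$,
\[
d(\gamma x,k\gamma x)=d(x,\gamma^{-1}\theta(\gamma)kx).
\]
If this is at most $r$, then $\gamma^{-1}\theta(\gamma)$ belongs to a finite subset of $\Delta$ that does not depend on $x$. The element $\gamma^{-1}\theta(\gamma)$ determines the coset $\Gamma\gamma$, so only finitely many cosets occur.
\end{proof}

A \emph{centre} of a geodesic triangle with vertices in $\HB$ is a point within distance $1$ of all three sides. Centres exist and are unique up to a universally bounded distance. By the Morse lemma, $k$ sends a centre of $(x,y,z)$ to within uniformly bounded distance of a centre of $(kx,ky,kz)$.

\begin{lem}\label{lem:fg}
The group $\Gamma$ is finitely generated. Hence the convex hull of $\Lambda$ is cocompact, and $\bar S=\Gamma\orb(\HB\setminus\Lambda)$ is a compact surface with interior $S$.
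\end{lem}

\begin{proof}
Otherwise $S$, which has no cusps, contains arbitrarily many disjoint open pairs of pants with geodesic boundary. Each contains an embedded ideal triangle whose lifts have their vertices in $\Lambda$. As $k$ fixes these vertices, it moves the inscribed discs of the lifts a uniformly bounded distance. By Lemma \ref{lem:proper}, a fixed compact subset of $S$ then contains arbitrarily many disjoint discs of the same radius, which is impossible. The remaining claims hold for every finitely generated torsion-free Fuchsian group without parabolic elements.
\end{proof}

\begin{df}
A geodesic $\ell$, with closure $\bar\ell\subseteq\HB$, is \emph{free} if $k(\bar\ell)\cap\bar\ell=\varnothing$.
\end{df}

\begin{lem}\label{lem:attr}
Let $\xi\in\partial\HH\setminus\Lambda$ be fixed by $k$. Let $\rho$ be a geodesic ray to $\xi$, and $\ell_t$ the geodesic perpendicular to it at $\rho(t)$. Then $\ell_t$ is free for all large $t$.
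\end{lem}

\begin{proof}
Suppose that $y$ and $ky$ both lie on $\bar\ell_t$. Then $\rho(t)$ is a centre of both $(\rho(0),y,\xi)$ and $(\rho(0),ky,\xi)$. So both $k\rho(t)$ and $\rho(t)$ are close to a centre of $(k\rho(0),ky,\xi)$, with a bound independent of $t$. By Lemma \ref{lem:proper}, $\rho(t)$ lies in a fixed cocompact set. Since $\xi\notin\Lambda$, this bounds $t$.
\end{proof}

Let $D_t\subseteq\HB$ be the closed half-disc bounded by $\bar\ell_t$ that contains $\xi$. For large $t$, the lemma shows that $\xi$ is the only fixed point in $D_t$, and that the small neighbourhoods $D_t$ and $kD_t$ of $\xi$ have disjoint frontiers. So either $kD_t\subseteq D_t\setminus\bar\ell_t$ for all large $t$, and we call $\xi$ \emph{attracting}, or the same holds for $k^{-1}$, and we call $\xi$ \emph{repelling}. As $\bar S$ is compact, there are only finitely many $\Gamma$-orbits of such points.

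\subsection{The index of a piece}

\begin{df}
A \emph{cutting system} is a family $\mathcal A$ of free geodesics with pairwise disjoint closures, consisting of finitely many $\Gamma$-orbits, with the following property. Every fixed point in $\partial\HH\setminus\Lambda$ lies in a half-disc that is bounded by a member of $\mathcal A$ and contains no other member and no other fixed point.
\end{df}

By Lemma \ref{lem:attr}, any finite set of orbits of free geodesics with pairwise disjoint closures can be enlarged to a cutting system. The endpoints of a free geodesic are not in $\Lambda$, so a cutting system projects to finitely many disjoint properly embedded arcs in $\bar S$. Cut $\bar S$ along these arcs and discard the half-discs just mentioned. We call the remaining components the \emph{pieces}, and the copies of the arcs in their boundaries the \emph{sides}.

The pieces contain all of $\Gamma\orb Z$, and there are no fixed points of $k$ over their boundaries. Let $\ind(R)$ be the index of the part of $\Gamma\orb Z$ lying in a piece $R$. A side of $R$ is an \emph{exit} for $k$ if, after lifting to $\HH$, its image under $k$ lies in the half-disc facing away from the piece.

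\begin{lem}\label{lem:PH}
If a piece $R$ has $e$ exits for $k$, then $\ind(R)=\chi(R)-e$.
\end{lem}

\begin{proof}
Use the Klein model, in which $\Gamma$ acts projectively on a round disc. The direction of the vector $kx-x$ at $x\in\HB$ is then $\Gamma$-invariant. After rescaling, it defines a continuous vector field on $R$ whose zeros have total index $\ind(R)$. This field points strictly inwards along $\partial\bar S$. It is transverse to every side, and it points outwards exactly along the exits, which are $e$ disjoint arcs. The claim is now the Poincar\'e--Hopf formula for a surface with boundary.
\end{proof}

The next proposition is where the orientation matters.

\begin{prop}\label{prop:positive}
Suppose that $k$ preserves orientation and that $\ind(R)>0$ for some piece $R$. Then $\ind(R)=1$, the piece $R$ contains all of $\Gamma\orb Z$, and $k$ has no fixed point on $\partial\HH$.
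\end{prop}

\begin{proof}
The map $k^{-1}$ also commutes with $\Gamma$, and it has the same fixed points and free geodesics as $k$. It has the same index on $R$ as well. Indeed, composing on the right with the orientation-preserving homeomorphism induced by $k$ turns the pair $(\id,k^{-1})$ into $(k,\id)$, and the coincidence index is symmetric in even dimensions. Applying the argument of Lemma \ref{lem:PH} to both maps, we find that $\ind(R)=1$ and that $R$ is a disc with no exits for $k$ or for $k^{-1}$.

Hence $R$ lifts to a compact disc $\tilde R$, and $\HB$ is the union of $\tilde R$ and finitely many closed half-discs, one beyond each side. Let $D$ be such a half-disc, bounded by $\bar\ell$. Both $k(\bar\ell)$ and $k^{-1}(\bar\ell)$ are disjoint from $D$. The first fact says that the connected set $D$ misses the frontier of $kD$. The second says that $\bar\ell\subseteq D$ misses $kD$. Therefore $D\cap kD=\varnothing$. So all fixed points of $k$ in $\HB$ lie in $\tilde R$, and there they avoid $\partial\HH$.
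\end{proof}

\begin{cor}\label{cor:index}
Suppose that $k$ preserves orientation. The class $p(Z)$ has index $1$ if $k$ has no fixed point on $\partial\HH$, and index at most $0$ otherwise.
\end{cor}

\begin{proof}
In the first case $\Gamma=1$, and Lemma \ref{lem:PH} applies to the empty cutting system. In the second case, every piece of a cutting system has index at most $0$ by Proposition \ref{prop:positive}.
\end{proof}

\section{The Wecken property}\label{sec:wecken}

In this section we prove Theorem \ref{thm:main}. Thus $f$, $g$ and all the maps $k_\alpha$ preserve orientation.

\subsection{Choosing a lamination}

By a \emph{stable lamination} we mean one of the two projectively invariant measured geodesic laminations of some pseudo-Anosov homeomorphism. We use the following standard facts (see \cite{CB,FLP}).

A stable lamination is uniquely ergodic, all its half-leaves are dense in it, and it has no closed or isolated leaves. Its complementary regions are finite-sided ideal polygons. In $\HH$, the leaves that are not sides of polygons are dense among all leaves, and such a leaf shares no endpoint with another leaf. Two stable laminations with different supports have positive intersection number. Finally, the pullback of a stable lamination by a finite covering is stable, because a power of the homeomorphism lifts.

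\begin{lem}\label{lem:dichotomy}
At least one of the following holds.
\begin{itemize}
\item[\rm(a)] There are hyperbolic metrics on $X$ and $Y$ for which $f$ and $g$ are both homotopic to local isometries.
\item[\rm(b)] There is a stable lamination $\lambda$ on $Y$ such that $f^*\lambda$ and $g^*\lambda$, realised geodesically on $X$, have different supports.
\end{itemize}
\end{lem}

\begin{proof}
Suppose that (b) fails. By unique ergodicity, every stable lamination $\lambda$ on $Y$ satisfies $g^*\lambda=c(\lambda)f^*\lambda$ for some $c(\lambda)>0$. Both pullbacks multiply intersection numbers by $\deg f$. Hence $c(\lambda)c(\mu)=1$ whenever $\lambda$ and $\mu$ have different supports. Applying this to three laminations with pairwise different supports gives $c\equiv1$.

Now let $q$ be a holomorphic quadratic differential, for some complex structure on $Y$, whose horizontal and vertical foliations are the invariant foliations of a pseudo-Anosov homeomorphism. Then $f^*q$ and $g^*q$ have equivalent horizontal measured foliations and equivalent vertical measured foliations. By Gardiner and Masur \cite{GM}, these two foliations determine a quadratic differential and its underlying complex structure up to isotopy. So there is a homeomorphism $u\simeq\id_X$ such that $f$ and $gu$ are holomorphic for the same complex structure on $X$. They are local isometries for the uniformising metrics.
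\end{proof}

\begin{lem}\label{lem:casea}
Theorem \ref{thm:main} holds in case {\rm(a)}.
\end{lem}

\begin{proof}
We may assume that every $k_\alpha$ is an orientation-preserving isometry. If none is the identity, each class is empty or a single transverse point. Otherwise $f=g$. In that case, choose a vector field $v$ on $X$ whose zeros are $|\chi(X)|$ non-degenerate saddles. For small $\varepsilon>0$, the coincidences of $f$ with $x\mapsto f(\exp_x\varepsilon v(x))$ are the zeros of $v$. They are transverse and all have the same sign.
\end{proof}

For the rest of the section we assume (b). Let $\lambda_1\subseteq\HH$ be the preimage of $\lambda$. For a geodesic $\ell$, let $\ell^*$ be the geodesic with the same endpoints as $\tilde g(\ell)$, and let $\lambda_2$ be the lamination formed by those $\ell$ for which $\ell^*$ is a leaf of $\lambda_1$. Then $\lambda_1$ and $\lambda_2$ cover the supports of $f^*\lambda$ and $g^*\lambda$. Asymptotic rays have the same accumulation set in $X$, so
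\begin{equation}\label{eq:ends}
\text{no leaf of $\lambda_1$ shares an endpoint with a leaf of $\lambda_2$.}
\end{equation}

\begin{lem}\label{lem:taut}
The map $g$ is homotopic to a covering whose corresponding lift sends each leaf $\ell$ of $\lambda_2$ onto $\ell^*$.
\end{lem}

\begin{proof}
This is a standard straightening (compare \cite[Chapter 6]{CB}). Let $\tilde c\subseteq\HH$ be the preimage of a simple closed geodesic of $X$. It cuts the leaves of $\lambda_2$ into compact segments, which form finitely many $\Pi$-orbits of bands of parallel segments. The operation $\ell\mapsto\ell^*$ is continuous and preserves crossing. It therefore defines a continuous map on $\tilde c\cap\lambda_2$, which respects the order along each of the geodesics involved. Extend this map to $\tilde c$, linearly in arc length on the gaps.

Foliate each band by geodesic segments, using its leaf segments and, in each quadrilateral between them, the segments that divide the two sides on $\tilde c$ in the same ratio. Map each segment linearly onto the segment joining the images of its endpoints. What remains of $\HH$ consists of finitely many orbits of compact convex polygons, and we extend over these by coning. The result is a $\psi$-equivariant homeomorphism of $\HH$. It is joined to $\tilde g$ by the geodesic homotopy, which is equivariant.
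\end{proof}

We replace $g$ by this covering. A \emph{plaque} is either the closure in $\HH$ of a component of $\HH\setminus\lambda_1$, or a leaf of $\lambda_1$ that is not a side of such a component. The plaques partition $\HH$, and we write $P(x)$ for the one containing $x$. They have three properties.
\begin{itemize}
\item[(P1)] For every plaque $P$ and every $\alpha$, the sets $P$ and $k_\alpha^{-1}P$ are convex. This follows from Lemma \ref{lem:taut}.
\item[(P2)] The relation $P(x)=P(y)$ is closed in $\HH\times\HH$. Indeed, it fails exactly when some leaf has $x$ and $y$ strictly on opposite sides.
\item[(P3)] The group $\Delta$ acts freely on the set of plaques. Indeed, an element preserving a plaque has a power preserving a leaf, and $\lambda$ has no closed leaves.
\end{itemize}

\subsection{Joining coincidence points}

For $\alpha\in\Delta$, define
\[
K_\alpha=\{x\in\HH\mid P(k_\alpha x)=P(x)\}\supseteq Z_\alpha .
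\]
By (P3), these sets are pairwise disjoint, and $\gamma K_\alpha=K_{\gamma\alpha\psi(\gamma)^{-1}}$ for $\gamma\in\Pi$. Consequently:
\begin{equation}\label{eq:disjoint}
\begin{gathered}
\text{the maps $\Gamma_\alpha\orb K_\alpha\to X$ are injective,}\\
\text{and their images are disjoint for different classes $[\alpha]$.}
\end{gathered}
\end{equation}

Fix $\alpha$ with $Z_\alpha\neq\varnothing$, and again omit it from the notation. Let $\ell$ be a leaf of $\lambda_1$. By \eqref{eq:ends}, the geodesics $\ell$ and $k^{-1}\ell$ have four distinct endpoints, so either they cross or $\ell$ is free. Both alternatives are open conditions. Thus the free leaves form an open and closed subset of the space of leaves of $\lambda_1$.

By Lemmas \ref{lem:proper} and \ref{lem:fg}, there is a convex cocompact set $M\supseteq Z$. We can take a large closed ball if $\Gamma=1$, and a large closed neighbourhood of the convex hull of $\Lambda$ otherwise.

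\begin{lem}\label{lem:join}
There is a cocompact set $K'$ with $Z\subseteq K'\subseteq K$ such that any two points of $Z$ that are not separated by a free leaf of $\lambda_1$ lie in the same component of $K'$.
\end{lem}

\begin{proof}
By (P2), the $\Gamma$-invariant set
\[
T=\{(s,x)\in M\times\HH\mid P(s)=P(x)=P(kx)\}
\]
is closed. We claim that its projection to $M$ is proper. If not, there are points $(s_j,x_j)\in T$ with $s_j\to s\in M$ and $x_j\to\xi\in\partial\HH$. The segments $[s_j,x_j]$ and $[s_j,kx_j]$ lie in $P(s_j)$. By (P2), the rays $[s,\xi)$ and $[s,k\xi)$ lie in $P(s)$. So $\xi$ and $k\xi$ are both endpoints of leaves of $\lambda_1$. Since $k^{-1}\lambda_1=\lambda_2$, this contradicts \eqref{eq:ends}.

It follows that $\Gamma\orb T$ is compact. Let $K'$ be the image of $T$ under the second projection. It is cocompact and contained in $K$, and it contains $Z$ because $(z,z)\in T$ for $z\in Z$.

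Suppose that $z,z'\in Z$ are not separated by a free leaf. Free leaves contain no fixed points, so none of them meets $[z,z']$. The fibre of $T$ over $s\in[z,z']$ is $P(s)\cap k^{-1}P(s)$, which is convex by (P1). It is also non-empty: either $P(s)$ contains $z$, or it contains a leaf $\ell$ that meets $[z,z']$, and then $\ell$ crosses $k^{-1}\ell$. The part of $T$ over $[z,z']$ is thus a compact space mapping onto an interval with connected fibres. So it is connected, and it contains $(z,z)$ and $(z',z')$.
\end{proof}

\begin{prop}\label{prop:signs}
Let $U\subseteq S$ be a compact subsurface containing $\Gamma\orb K'$ in its interior, with components $U_1,\ldots,U_r$. If $m_j$ is the index of the part of $\Gamma\orb Z$ in $U_j$, then
\[
|m_1|+\ldots+|m_r|=|\ind(f,g,p(Z))|.
\]
\end{prop}

\begin{proof}
The closure of a free leaf misses the closed set $Z\cup\Lambda\subseteq\HB$, which consists of fixed points. Hence all leaves sufficiently close to a given free leaf are free and divide $Z$ in the same way. The free leaves meeting a given compact set form a compact family, and every leaf that separates two points of $Z$ meets the cocompact set $M$. We can therefore choose finitely many $\Gamma$-orbits of free leaves such that any two points of $Z$ that are separated by a free leaf are separated by a chosen one.

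By density, we may take the chosen leaves not to be sides of polygons. Their closures are then pairwise disjoint, and we enlarge them to a cutting system.

Two points of $\Gamma\orb Z$ in the same piece have lifts that are not separated by a chosen leaf, and hence not by any free leaf. By Lemma \ref{lem:join}, they lie in the same $U_j$. So each $m_j$ is a sum of indices of pieces. By Proposition \ref{prop:positive}, either all $m_j$ are at most $0$, or one $U_j$ contains all of $\Gamma\orb Z$. The formula follows in both cases.
\end{proof}

\subsection{Removing coincidences}

Let $O\subseteq T\HH$ be the set of vectors $v\in T_x\HH$ such that the segment $[x,\exp_xv]$ contains no point $\delta x$ with $\delta\in\Delta\setminus\{1\}$. This set is open and $\Delta$-invariant, it contains the zero section, and its fibres are star-shaped about $0$. By (P1) and (P3),
\begin{equation}\label{eq:O}
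\exp_x^{-1}(k_\alpha x)\in O\qquad\text{for all }x\in K_\alpha .
\end{equation}
We denote the image of $O$ in $TX$ by $O$ as well. For a vector $v\in O$ at $x\in X$, we have $f(\exp_xv)=f(x)$ only if $v=0$.

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Lemmas \ref{lem:dichotomy} and \ref{lem:casea}, we may assume that we are in the situation above. Choose one $\alpha$ for each of the finitely many non-empty classes, and let $K'_\alpha$ be given by Lemma \ref{lem:join}. The vector field $v_\alpha(x)=\exp_x^{-1}(k_\alpha x)$ descends to $S_\alpha$.

By \eqref{eq:disjoint} and \eqref{eq:O}, the compact sets $\Gamma_\alpha\orb K'_\alpha$ have neighbourhoods $U_\alpha\subseteq S_\alpha$ that are compact subsurfaces, embed disjointly in $X$, and satisfy $v_\alpha(U_\alpha)\subseteq O$. We regard them as subsets of $X$. Their interiors contain $\Coin(f,g)$, and
\[
g(x)=f(\exp_xv_\alpha(x))\qquad\text{for }x\in U_\alpha .
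\]

Let $V$ be a component of $U_\alpha$, and let $m$ be the total index of the zeros of $v_\alpha$ in $V$. This is also the coincidence index of $(f,g)$ on $V$. Since $V$ is connected, Hopf's theorem gives a vector field $v'$ on $V$ that agrees with $v_\alpha$ on a collar of $\partial V$ free of zeros, and that has exactly $|m|$ zeros, near which it is smooth and non-degenerate.

Multiply $v'$ by a function $V\to(0,1]$ that is $1$ on $\partial V$ and a sufficiently small constant outside the collar. As the fibres of $O$ are star-shaped, the resulting field $v''$ takes its values in $O$. Replace $g$ on $V$ by $x\mapsto f(\exp_xv''(x))$. Linear interpolation between $v_\alpha$ and $v''$ shows that this changes $g$ by a homotopy relative to $\partial V$. The new coincidences in $V$ are exactly the $|m|$ zeros of $v''$, and they are transverse.

We do this on every component of every $U_\alpha$. By Proposition \ref{prop:signs}, the resulting pair has $N_w(f,g)$ coincidences. A sufficiently close smooth approximation, unchanged near these points, has no others. Since each class $C$ needs at least $|\ind(f,g,C)|$ transverse points, it has exactly that many.
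\end{proof}

\section{Two consequences}\label{sec:cons}

\subsection{A formula for the minimal number}

Let $L(f,g)$ be the Lefschetz coincidence number, which is the sum of the indices of all classes. Let $E(f,g)$ be the number of classes $[\alpha]$ for which $k_\alpha$ has no fixed point on $\partial\HH$. Equivalently, it counts the classes of pairs of lifts of $f$ and $g$ that have no coincidence on the circle at infinity.

\begin{thm}
Let $f,g:X\to Y$ be coverings with $\deg f=\deg g>0$. Then
\[
N(f,g)\leq\MC[f,g]\leq\MT[f,g]=2E(f,g)-L(f,g).
\]
The pair can be deformed to be coincidence free if and only if $L(f,g)=0$ and every lift of $f$ agrees with every lift of $g$ at some point at infinity.
\end{thm}

\begin{proof}
By Corollary \ref{cor:index}, the positive indices add up to $E(f,g)$. Hence $N_w(f,g)=2E(f,g)-L(f,g)$, and this vanishes if and only if $E(f,g)=L(f,g)=0$. Now apply Theorem \ref{thm:main}.
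\end{proof}

\subsection{$(n,1)$-valued pairs}

Let $q:Y\to Y_0$ be an $n$-sheeted orientation-preserving covering. Every map $f_0:X\to Y_0$ defines an $n$-valued map $f:X\multimap Y$ by $f(x)=q^{-1}(f_0(x))$. The orbit map of a free orientation-preserving action of a finite group is an example. For such maps we get a two-dimensional counterpart of the Wecken theorem of \cite{DDW}. Classes and indices are as defined there, and transversality refers to the local factors of $f$.

\begin{cor}
Let $f_0:X\to Y_0$ and $g:X\to Y$ be orientation-preserving coverings, and let $f=q^{-1}f_0$. Then $(f,g)$ is homotopic, through $(n,1)$-valued pairs, to a pair with exactly $N_w(f,g)$ coincidences, all transverse.
\end{cor}

\begin{proof}
We have $\Coin(f,g)=\Coin(f_0,qg)$. For a path $c$ between two coincidence points, some factor of $fc$ is homotopic to $gc$ relative to the endpoints if and only if $f_0c$ is homotopic to $qgc$. So the two pairs have the same non-empty classes. They have the same indices because $q$ is an orientation-preserving local diffeomorphism. Apply Theorem \ref{thm:main} to $(f_0,qg)$. The homotopy of $f_0$ gives an $n$-valued homotopy of $f$, and the homotopy of $qg$ lifts to a homotopy of $g$.
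\end{proof}

\begin{rmk}
If $f$ is any $n$-valued map whose local factors are orientation-preserving local homeomorphisms, Theorem \ref{thm:main} can be applied on each component of the graph of $f$. However, the resulting deformation may make different factors meet, and we do not know whether this can be avoided. Nor do we claim that the deformation in Theorem \ref{thm:main} can be made through coverings.
\end{rmk}

\section{Sharpness}\label{sec:ex}

We now prove Theorem \ref{thm:sharp}. We first construct commensurations with prescribed behaviour at infinity, and then detect an obstruction involving two classes at once.

\subsection{Constructing commensurations}

A \emph{Schottky system} consists of elements $\gamma_1,\ldots,\gamma_m\in\Delta$, with $m\geq2$, and $2m$ disjoint closed arcs $J^\pm(\gamma_i)\subseteq\partial\HH$ such that $\gamma_i$ maps the closure of the complement of $J^-(\gamma_i)$ onto $J^+(\gamma_i)$. Pairs of fixed points of elements of $\Delta$ are dense in $\partial\HH\times\partial\HH$. Taking powers, we find Schottky systems whose arcs lie in any $2m$ given disjoint open arcs.

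\begin{lem}\label{lem:schottky}
Let $(\gamma_i)$ and $(\gamma_i')$ be Schottky systems whose corresponding arcs occur in the same (resp.\ the opposite) cyclic order. Then there is an orientation-preserving (resp.\ reversing) commensuration $G$ with $G\gamma_iG^{-1}=\gamma'_i$ for all $i$.
\end{lem}

\begin{proof}
Let $F$ and $F'$ be the groups generated by the two systems. The geodesics spanning the arcs bound fundamental domains for these groups. Matching the domains gives a homeomorphism $F\orb\HH\to F'\orb\HH$ that induces $\gamma_i\mapsto\gamma'_i$ and has the required effect on orientation. It takes a compact core $W$ to a compact core $W'$. By Scott's theorem \cite{scott}, a compact subset of a cover of $Y$ with finitely generated fundamental group embeds in a finite intermediate cover. So $W\subseteq X$ and $W'\subseteq X'$ for finite covers $X$ and $X'$ of $Y$.

No component of $X\setminus W$ is a disc, so some class in $H^1(X,W;\ZZ/2)$ is non-zero on each of them. In the associated double cover, $W$ has two lifts, and every component of the complement of the two lifts is adjacent to both. The complement of one lift is therefore connected. After doing this twice, we have a cover in which the complement $C$ of $W$ is connected and $\chi(C)<\chi(W)$. In particular, $C$ is not planar. The cyclic covers dual to a non-separating curve in $C$ have every possible degree, and in each of them $W$ lifts with connected complement.

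The same applies to $W'$. We may thus assume that both complements are connected and that $X$ and $X'$ have the same degree over $Y$. By the classification of surfaces, $W\to W'$ extends to a homeomorphism $X\to X'$, and we take $G$ to be the appropriate lift.
\end{proof}

\begin{cor}\label{cor:dense}
Let finitely many points of $\partial\HH$ be given, together with disjoint open arcs in the same cyclic order. Then some orientation-preserving commensuration sends each point into its arc.
\end{cor}

\begin{proof}
Choose a Schottky system in which one generator has both arcs just before each point, and one has both arcs just after it. Send these two generators to generators whose arcs lie in the given open arc.
\end{proof}

\subsection{An obstruction for two classes}

The following obstruction is in the spirit of the equations in braid groups and free groups used in \cite{jiang,BGZ}. Fix $\beta\in\Delta\setminus\{1\}$, and identify $\HH$ conformally with a strip $\{0<\im z<\eta\}$ so that $\beta z=z+1$. Then $\partial\HH$ is the union of $\RR$ and the closed \emph{upper arc}, which consists of $\RR+i\eta$ and the two ends of the strip.

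Let $A$ and $B$ be the clockwise generators of $\pi_1(\CC\setminus\{0,1\})$ around $0$ and $1$. The word of a loop is read off from its crossings with the downward vertical rays from $0$ and $1$, a leftward crossing giving $A$ or $B$.

\begin{lem}\label{lem:word}
Let $(f,g)$ be a pair of coverings with $\Gamma_1=\Gamma_{\beta^{-1}}=1$, and suppose that $\tilde g$ maps the upper arc into $\RR$. Going along $\RR$ from left to right, write $A$ for each attracting fixed point of $\tilde g$ and $B$ for each attracting fixed point of $\beta^{-1}\tilde g$. Call the resulting word $w^+$.

If the classes $[1]$ and $[\beta^{-1}]$ of a pair homotopic to $(f,g)$ have $r_1$ and $r_2$ points, then $w=w^+A^{-1}B^{-1}$ is a product of $r_1+r_2$ conjugates of powers of $A$ or of $B$.
\end{lem}

\begin{proof}
Lift the homotopies, obtaining maps $\tilde f'$ and $\tilde g'$, and put $u'=\tilde g'-\tilde f':\HH\to\CC$. Since the two groups are trivial, $u'$ takes the values $0$ and $1$ exactly $r_1$ and $r_2$ times. So its restriction to a large circle is a product of the stated form.

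The lifted homotopies move points a bounded hyperbolic distance. By Lemma \ref{lem:proper}, $d(z,\tilde gz)$ and $d(\beta z,\tilde gz)$ tend to infinity as $z$ leaves compact sets. On a large circle, $u'$ is therefore homotopic in $\CC\setminus\{0,1\}$ to $u(z)=\tilde gz-z$. It remains to show that this loop represents $w$.

The map $u$ extends continuously to $\HB$, with values in the strip $\{|\im z|\leq\eta\}$ compactified by its two ends. We may replace the large circle by $\partial\HH$, with a small detour around each fixed point of $k=\tilde g$ or $k=\beta^{-1}\tilde g$. These finitely many points lie on $\RR$. Away from them, $\im u\geq0$ along $\RR$, and no letter is produced.

At an attracting point, take the detour $\bar\ell_t$ of Lemma \ref{lem:attr}. Its image under $k$ lies in $D_t\setminus\bar\ell_t$, and can be deformed within this set into $\RR$, keeping its endpoints fixed. Hence $kz-z$ passes below $0$ from right to left, which gives one letter $A$ or $B$. At a repelling point, take the detour $k^{-1}\bar\ell_t$ and exchange the roles of $z$ and $kz$. Now $kz-z$ can be deformed into the closed upper half-plane, which gives no letter. Finally, along the upper arc, $u$ runs along $\{\im z=-\eta\}$ from the left end to the right end. This gives $A^{-1}B^{-1}$.
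\end{proof}

\subsection{Multiplicities are needed}

\begin{proof}[Proof of Theorem \ref{thm:sharp} (i)]
Surfaces of large genus carry pseudo-Anosov homeomorphisms with a singularity of large order \cite{MS}. Take one on a finite cover of $Y$, having a singularity with $s\geq2m+4$ prongs. Let $h$ be a lift of a power of it that fixes a lift of this singularity and all its prongs.

Then $h$ has exactly $2s$ fixed points $r_1,a_1,\ldots,r_s,a_s$ on $\partial\HH$, alternately repelling and attracting. The $a_i$ and the $r_i$ are the vertices of complementary polygons of the two invariant laminations (see \cite[Chapter 5]{CB}). After conjugating $h$ by a commensuration from Corollary \ref{cor:dense}, we may assume that
\[
r_1<a_1<\ldots<r_s<a_s
\]
are real and more than $3$ apart.

A finitely generated group has finitely many subgroups of each index. So, after passing to a further power, $h$ normalises a finite index normal subgroup $\Pi$ of $\Delta$ and induces a pseudo-Anosov homeomorphism $\varphi$ of $X=\Pi\orb\HH$. Write $\varphi\lambda^\pm=\kappa^{\pm1}\lambda^\pm$ with $\kappa>1$, so that the $a_i$ belong to $\lambda^+$ and the $r_i$ to $\lambda^-$. Let $(f,g)$ be the pair given by $\tilde g=h^n$ for a large $n$.

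We check the hypotheses of Lemma \ref{lem:word}. The upper arc lies in the basin of $a_s$, so $\tilde g$ maps it into $\RR$. We have $\Gamma_1=1$ because $\varphi^n$ fixes no closed curve up to homotopy. Let $\tau$ be the isometry of $X$ induced by $\beta^{-1}$. A non-trivial element of $\Gamma_{\beta^{-1}}$ would give an essential closed curve $c$ with $\tau\varphi^nc\simeq c$. Its intersection numbers would satisfy
\begin{equation}\label{eq:int}
i(c,\tau\lambda^+)+i(c,\lambda^-)=\kappa^{-n}\bigl(i(c,\lambda^+)+i(c,\tau\lambda^-)\bigr).
\end{equation}
The points $a_i-1$ alternate with the $r_i$, so the stable laminations $\tau\lambda^+$ and $\lambda^-$ have different supports. A geodesic crossing neither would be asymptotic to leaves of both, which is impossible. Hence the left-hand side of \eqref{eq:int} is positive on every non-zero geodesic current $c$. Intersection numbers are continuous and the space of projective currents is compact \cite{bonahon}. The ratio of the two sums in \eqref{eq:int} is therefore bounded independently of $c$, and \eqref{eq:int} has no solution for large $n$. So $\Gamma_{\beta^{-1}}=1$.

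On $[r_i,a_i]$, the function $\tilde gt-t$ is real, exceeds $1$ at $t=r_i+1$ when $n$ is large, and vanishes at $a_i$. So $\beta^{-1}\tilde g$ has an attracting fixed point in $(r_i,a_i)$. To the right of $a_s$ the function is negative. Thus $w^+$ has $s$ letters $A$, each preceded by a $B$, and it ends in $A$. It follows that $w$ is a positive word with at least $2s-2$ syllables.

For a reduced word, let $\sigma$ be the number of syllables with positive exponent minus the number with negative exponent. This is one of Rolli's quasimorphisms \cite{rolli}. In a product, syllables cancel in inverse pairs and then at most two of them merge, so $\sigma(xy)\leq\sigma(x)+\sigma(y)+1$. Also $\sigma\leq1$ on conjugates of powers of $A$ or $B$. So if $w$ is a product of $j$ such conjugates, then $2s-2\leq2j-1$, that is, $j\geq s$.

By Lemma \ref{lem:word}, every pair homotopic to $(f,g)$ has a class with at least $s/2$ points. Every other essential class has at least one point. Hence $\MC[f,g]\geq N(f,g)-1+s/2\geq N(f,g)+m$.
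\end{proof}

\subsection{Opposite degrees}

\begin{proof}[Proof of Theorem \ref{thm:sharp} (ii)]
We first describe a way to force an attracting fixed point in a given interval $I\subseteq\RR$. Choose a Schottky system $(a,b)$ with arcs
\[
J^-(a)<J^+(a)<J^-(b)<J^+(b)
\]
in $I$. Define an endomorphism $\theta$ of $\langle a,b\rangle$ by $\theta a=ab^{-2}a^{-1}$ and $\theta b=a^{-2}$. Then $(\theta a,\theta b)$ is a Schottky system in $I$, with arcs
\begin{align*}
J^+(\theta b)&=J^-(a), & J^-(\theta b)&=aJ^+(a),\\
J^+(\theta a)&=aJ^-(b), & J^-(\theta a)&=abJ^+(b).
\end{align*}
They occur in the order listed, which is the reverse of the order for $(a,b)$.

Suppose that $k$ is an orientation-reversing commensuration with $k\gamma k^{-1}=\theta\gamma$ for $\gamma\in\langle a,b\rangle$. Let $\gamma_j$ be the product of the first $j$ syllables of $ab^{-2}a^4b^{-8}\cdots$, and fix $o\in\HH$. The points $\gamma_jo$ converge to some $\xi\in I$, staying at bounded distance from a ray, and $d(\gamma_jo,\gamma_{j+1}o)\to\infty$. Since $\theta\gamma_j=\gamma_{j+1}a^{-1}$, the point $k\gamma_jo$ is at constant distance from $\gamma_{j+1}o$. So $k$ fixes $\xi$, and it moves points of the ray towards $\xi$ by unbounded amounts.

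As $k$ reverses orientation, it has exactly two fixed points on $\partial\HH$. If a non-trivial element of $\Delta$ commuted with $k$, its axis would end at $\xi$, and $k$ would move the points of the ray a bounded distance. Hence there is no such element, and $\xi$ is attracting.

Now let $I_1,\ldots,I_4$ be the intervals of radius $\frac1{10}$ around $0,\frac12,2,\frac52$, and choose $a_i,b_i,\theta_i$ in $I_i$ as above. Put $\delta_1=\delta_3=\beta$ and $\delta_2=\delta_4=1$. The intervals $\delta_iI_i$ are centred at $1,\frac12,3,\frac52$, so their cyclic order is opposite to that of the $I_i$. By Lemma \ref{lem:schottky}, there is an orientation-reversing commensuration $\tilde g$ such that $\delta_i^{-1}\tilde g$ conjugates
\[
(a_i,b_i)\ \text{to}\ (\theta_ia_i,\theta_ib_i)\ \text{ for }i=2,3,\qquad
(\theta_ia_i,\theta_ib_i)\ \text{to}\ (a_i,b_i)\ \text{ for }i=1,4.
\]
Let $(f,g)$ be a corresponding pair of coverings, so that $\deg f=-\deg g$. Apply the preceding discussion to $\delta_i^{-1}\tilde g$ or its inverse. We find that $\Gamma_1=\Gamma_{\beta^{-1}}=1$, and that $\delta_i^{-1}\tilde g$ has a fixed point $\xi_i\in I_i$, which is attracting for $i=2,3$ and repelling for $i=1,4$.

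Each of $\tilde g$ and $\beta^{-1}\tilde g$ thus has one attracting and one repelling fixed point at infinity, and no others. By Lemma \ref{lem:PH}, the classes $[1]$ and $[\beta^{-1}]$ have index zero. The map $\tilde g$ sends the arc from $\xi_4$ to $\xi_1$ that contains the upper arc onto $[\xi_1+1,\xi_4]\subseteq\RR$. So Lemma \ref{lem:word} applies, with
\[
w=ABA^{-1}B^{-1}\neq1.
\]
It follows that no homotopy makes both classes empty.
\end{proof}

\end{document}
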